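\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Linear magnetotunneling through a charged double barrier structure
under intense light.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the current through an irradiated double barrier in a magnetic
field parallel to the current. The radiation has arbitrary waveform and is
included to all orders, and the charge in the well is selfconsistent at
every instant. Within the wide band resonant level model we prove that the
current differs from that of a linear circuit by at most a constant times
the average of the ac voltage over one cyclotron period, plus a term of
order $M^{-2}$, where $M$ is the number of Landau levels occupied in the
emitter. The constant and the exponent are optimal. Therefore, when the
photon frequency is any multiple of the cyclotron frequency, rectification
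and harmonic generation are both quenched, for coherent and for sequential
tunneling, at any temperature and for any strength of the charging. We also
show that the photon satellites cancel for arbitrary sideband amplitudes,
and we obtain the remaining dc signal in closed form for every $M$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

A semiconductor double barrier is one of the simplest systems in which
quantum transport can be studied far from equilibrium, and its
nonlinearity makes it useful as a high frequency device \cite{chang}.
External fields give control over this nonlinearity. A magnetic field
parallel to the current turns the characteristic curve into a staircase,
with one step for each Landau level \cite{zaslavsky}. A radiation field
adds satellites to every step, rectifies and generates harmonics.

The theory of such satellites goes back to Tien and Gordon \cite{tien},
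and Tucker extended it to the full time dependent response of a tunnel
junction \cite{tucker}. Sollner et al.\ \cite{sollner} and Chitta et al.\
\cite{chitta} measured the far infrared response of double barriers.
Jauho, Wingreen and Meir \cite{jwm} solved the driven resonant level in the
wide band limit, and Pedersen and B\"uttiker \cite{pedersen} stressed that
the internal ac potential has to be found selfconsistently. The field is
reviewed in Ref.~\cite{review}. I\~narrea and Platero \cite{ip} combined the
two fields. Keeping one photon processes, they found that most of the light
induced structure in the dc current disappears when the photon frequency
$\omega$ equals the cyclotron frequency $\omega_c$, and they traced this to
a compensation between Landau levels. Their approach was later applied to
charge bistability \cite{ip96} and, at zero magnetic field, to multiphoton
processes \cite{iap}.

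The closest results at high intensity concern other systems with equally
spaced levels. Foa Torres and Cuniberti \cite{foa} showed that the dc
conductance of a noninteracting Fabry--P\'erot device is insensitive to a
drive whose frequency is a multiple of the level spacing. Moskalets,
Samuelsson and B\"uttiker \cite{msb} split the current of a mesoscopic
capacitor into a linear and a nonlinear part, and one can read from their
Eq.~(6) that the latter vanishes at such frequencies. In both cases the
internal potential is prescribed and the argument uses an unbounded ladder
of levels. Litinski, Brouwer and Filippone \cite{litinski} obtained
linearity in the presence of charging, but for a fully open contact, where
the discrete levels are washed out. In a biased double barrier the levels
are resolved, their number is finite, and the stored charge acts back on the
potential. The dynamics is then nonlinear and has memory, so that even if a
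linear solution exists, a strongly driven sample need not reach it.

In this paper we prove that it does. Our main result, Eq.~(\ref{main}),
bounds the distance between the selfconsistent current and the current of a
linear circuit. It holds for any smooth waveform, periodic or not, and over
any length of time after the light is switched on. It extends the
compensation of Ref.~\cite{ip} to all orders in the intensity, to all
multiples of $\omega_c$ and to all harmonics of the current, with charging
included and with an error of optimal order. In that result the light shifts
the well with respect to the emitter. Since homogeneous light also mixes the
electronic states \cite{iap}, we then allow arbitrary sideband amplitudes,
and show that the satellites still cancel in every harmonic.

The plan of the paper is the following. Sec.~II contains the model and the
derivations. In Sec.~III we apply them to different ratios
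$\omega/\omega_c$ and show that the bound is optimal. Sec.~IV contains our
conclusions.

\section{TIME DEPENDENT MAGNETOTUNNELING CURRENT TO ALL ORDERS IN THE
ELECTROMAGNETIC FIELD.}

\subsection{Coherent magnetotunneling}

We set $\hbar=k_B=1$. The magnetic field $B$ and the polarization of the
light are along the growth direction $z$. The Landau levels have energies
$E_n=(n+1/2)\omega_c$ and contain $D=eB/\pi$ states per unit area, spin
included. The cyclotron period is $\tau_c=2\pi/\omega_c$.

The well has one resonant state for the motion along $z$, with energy
$\epsilon(t)$ relative to the emitter. Tunneling conserves the lateral
quantum numbers. The rates $\Gamma_e,\Gamma_c>0$ through the emitter and
collector barriers are independent of energy (wide band limit), and
$\Gamma=\Gamma_e+\Gamma_c$. The emitter channels $n=0,\dots,M-1$ are
populated according to the Fermi function $f$, with Fermi energy $E_F$ and
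temperature $T\geq0$. The higher channels, whose band bottom lies above
$E_F$, are empty, and so is the collector. The band edge enters only through
this cut off, and $W=M\omega_c\simeq E_F$.

After elimination of the leads, the annihilation operator of a well state in
level $n$ obeys
\begin{equation}
\dot d=-[i\epsilon(t)+iE_n+\Gamma/2]\,d
-i\sqrt{\Gamma_e}\,b_e(t)-i\sqrt{\Gamma_c}\,b_c(t),
\label{langevin}
\end{equation}
where $b_e$ and $b_c$ are the incoming fields. For a populated channel
\begin{equation}
\langle b_e^\dagger(t)b_e(t-\tau)\rangle
=\int\frac{dE}{2\pi}f(E)e^{iE\tau}
=\frac{\delta(\tau)}{2}+\frac{Te^{iE_F\tau}}{2i\sinh\pi T\tau}.
\label{corr}
\end{equation}
The occupation changes at the rate
$-\Gamma\langle d^\dagger d\rangle
+2\,{\rm Re}\,[i\sqrt{\Gamma_e}\langle b_e^\dagger d\rangle]$.
We integrate Eq.~(\ref{langevin}), insert Eq.~(\ref{corr}) and sum over the
states. With $DN$ the electron density in the well and
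$x(t)=E_F-\epsilon(t)$, this gives the wide band result of Ref.~\cite{jwm}
in the form
\begin{equation}
\dot N+\Gamma N=\Gamma_e\sum_{n=0}^{M-1}\left\{\frac12+
\int_0^\infty d\tau\,K(\tau)
\sin\left[\int_{t-\tau}^{t}x(t')\,dt'-E_n\tau\right]\right\},
\label{rate}
\end{equation}
where
\begin{equation}
K(\tau)=\frac{T\,e^{-\Gamma_t\tau/2}}{\sinh\pi T\tau}.
\end{equation}
For coherent tunneling the total width is $\Gamma_t=\Gamma$. The current
density through the collector barrier is $J=eD\Gamma_cN$.

\subsection{Sequential magnetotunneling and charge in the well}

To describe the loss of coherence we add a Gaussian random potential in the
well, in the manner of Haken and Strobl \cite{haken}. It has zero mean and
$\langle\xi({\bf r},t)\xi({\bf r}',t')\rangle
=\gamma({\bf r}-{\bf r}')\delta(t-t')$. This potential destroys the phase
and scatters electrons between Landau levels, but it conserves their number.
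It therefore enters $\dot N$ only through the propagator in
$\langle b_e^\dagger d\rangle$. In the averaged Dyson series of that
propagator only contractions of adjacent vertices survive, and each of them
is $-\gamma/2$ times the identity, with $\gamma=\gamma(0)$. The series sums
to a factor $e^{-\gamma\tau/2}$. Thus Eq.~(\ref{rate}) remains exact, with
$\Gamma_t=\Gamma+\gamma$. The sequential regime is $\gamma\gg\Gamma$.

The stored charge raises the resonant level. In the Hartree approximation
\begin{equation}
x(t)=x_b+V(t)-UN(t),\qquad U\geq0 .
\end{equation}
Here $x_b$ is set by the dc bias, $V(t)$ is the potential energy difference
imposed by the light between emitter and well, and $U$ is $e^2D$ divided by
the capacitance of the well per unit area.

In the dark, Eq.~(\ref{rate}) gives $\Gamma N_0=\Gamma_eS(x_0)$ with
$x_0=x_b-UN_0$, where
\begin{equation}
S(x)=\sum_{n=0}^{M-1}\varphi(x-E_n),\qquad
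\varphi(y)=\frac12+\int_0^\infty d\tau\,K(\tau)\sin y\tau .
\label{stair}
\end{equation}
The function $\varphi$ is the Fermi step convolved with a Lorentzian of full
width $\Gamma_t$. It increases from 0 to 1, so $x_0$ is unique, and we use
$x_0$ to label the bias. The dark current is the staircase $J_d=J_sS(x_0)$,
with steps of height $J_s=eD\Gamma_e\Gamma_c/\Gamma$. The threshold is at
$x_0\simeq0$ and the cut off at $x_0\simeq W$.

Under illumination we write $\nu=N-N_0$ and $u=x-x_0$. Subtracting the dark
equation we obtain
\begin{equation}
\dot\nu+\Gamma\nu=\Gamma_e\sum_{n=0}^{M-1}A(t,x_0-E_n),
\qquad u=V-U\nu,
\label{closed}
\end{equation}
where
\begin{gather}
A(t,y)={\rm Im}\int_0^\infty d\tau\,h(t,\tau)e^{iy\tau},
\label{Adef}\\
h(t,\tau)=K(\tau)\,[e^{i\Phi(t,\tau)}-1],\qquad
\Phi(t,\tau)=\int_{t-\tau}^tu(t')\,dt' .
\end{gather}
The right hand side of Eq.~(\ref{closed}) is causal and globally Lipschitz
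in $u$ in the supremum norm. Hence the solution which starts from the dark
state exists for all times and is unique.

We make two assumptions.

(i) The sample is in the dark state for $t\leq0$, where $V=0$. The function
$V$ and its first four derivatives are continuous and bounded. They need not
be small.

(ii) The bias is inside the resonant region:
$\eta W\leq x_0\leq(1-\eta)W$ for a fixed $\eta>0$.

All constants below, including those implied by the symbol $O$, may depend
on $\omega_c$, $\Gamma_e$, $\Gamma_c$, $\gamma$, $T$, $U$, $\eta$ and the
bounds in (i). They do not depend on $M$, $x_0$ or $t$.

\subsection{Sum over the Landau levels}

Let $\Pi_j$ stand for any polynomial in the suprema of
$|u|,|\dot u|,\dots,|u^{(j)}|$ over times up to $t$. We can write
\begin{equation}
h(t,\tau)=i\tau K(\tau)\int_0^1d\sigma\,u(t-\sigma\tau)\,
e^{i\Phi(t,\sigma\tau)},
\label{hsmooth}
\end{equation}
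where $\tau K(\tau)$ is smooth for $\tau\geq0$. Therefore every derivative
of $h$ of total order $j$ in $t$ and $\tau$ is bounded by
$\Pi_je^{-\Gamma\tau/4}$. At $\tau=0$,
\begin{equation}
h=\frac{iu}{\pi},\qquad
\partial_\tau h=-\frac{u^2+i\dot u+i\Gamma_tu}{2\pi}.
\end{equation}
We integrate Eq.~(\ref{Adef}) by parts. The first boundary term is
${\rm Re}\,h(t,0)/y$, which vanishes identically in $t$. The second is
$-{\rm Im}\,\partial_\tau h(t,0)/y^2$. Two and three integrations give,
respectively,
\begin{equation}
|\partial_t^jA|\leq\frac{\Pi_{j+2}}{y^2},\qquad
\left|A-\frac{\dot u+\Gamma_tu}{2\pi y^2}\right|\leq\frac{\Pi_3}{|y|^3}.
\label{tails}
\end{equation}

Now $A(t,y)=\int_{-\infty}^{\infty}H(\tau)e^{iy\tau}d\tau$, where
$H=h/2i$ for $\tau\geq0$ and $H(-\tau)=H^*(\tau)$. Since
${\rm Re}\,h(t,0)=0$, the function $H$ is continuous. It decays
exponentially and its transform decays as $y^{-2}$. The Poisson formula
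therefore applies, as in the theory of magnetic oscillations:
\begin{equation}
\sum_{n=-\infty}^{\infty}A(t,x_0-E_n)=\frac{\tau_c}{2}\,{\rm Im}\,h(t,0)
+\tau_c\sum_{r\geq1}(-1)^r\,{\rm Im}\,[h(t,r\tau_c)e^{ir\tau_cx_0}].
\label{poisson}
\end{equation}
With $c_r=(-1)^r\tau_cK(r\tau_c)$, the right hand side is
\begin{equation}
G[u](t)=\frac{u(t)}{\omega_c}+\sum_{r\geq1}c_r\left\{
\sin\left[r\tau_cx_0+\int_{t-r\tau_c}^tu\,dt'\right]
-\sin r\tau_cx_0\right\}.
\label{G}
\end{equation}
This is the analogue for Landau levels of the decomposition in
Ref.~\cite{msb}. The nonlinear part feels the light only through its
integrals over whole cyclotron periods.

The physical sum in Eq.~(\ref{closed}) equals $G[u]+R$. Here
$R=-\sum'A(t,x_0-E_n)$, and the prime means $n<0$ or $n\geq M$. By (ii),
$\sum'|x_0-E_n|^{-k}=O(M^{1-k})$ for $k=2,3$. Then Eq.~(\ref{tails}) gives
\begin{equation}
|\partial_t^jR|\leq\frac{\Pi_{j+2}}{M},\qquad
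R=-\kappa(\dot u+\Gamma_tu)+R_2,\qquad |R_2|\leq\frac{\Pi_3}{M^2},
\label{rem}
\end{equation}
where
\begin{equation}
\kappa=\frac{1}{2\pi}{\sum_n}'\frac{1}{(x_0-E_n)^2}
\leq\frac{1}{\pi\eta M\omega_c^2}.
\end{equation}
The leading effect of the ends of the ladder is thus linear in $u$.

\subsection{Selfconsistent solution}

We proceed in three steps. We show that the internal potential stays
bounded, we show that $G$ is dissipative, and we compare the solution with
that of a linear circuit.

For the first step we write Eq.~(\ref{closed}) as
\begin{equation}
\dot u+\Gamma u=\dot V+\Gamma V-U\Gamma_e\,(G[u]+R).
\label{ueq}
\end{equation}
The modulus of $\sum_{n=0}^{M-1}e^{-iE_n\tau}$ is that of a Dirichlet
kernel, whose integral over one period is $O(\ln M)$. Summing
Eq.~(\ref{Adef}) directly over $n$, we get the rough estimate
\begin{equation}
|\partial_t^j(G[u]+R)|\leq\Pi_j\ln M .
\label{rough}
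\end{equation}
Define
\begin{equation}
a=\Gamma^{-1}\Big[\sup|\dot V+\Gamma V|
+U\Gamma_e\Big(1+2\sum_r|c_r|\Big)\Big],
\end{equation}
and suppose that $|u|\leq a+\omega_c$ up to some time $t$.
Equations (\ref{ueq}) and (\ref{rough}), used successively for
$j=0,1,2,3$, bound the first four derivatives of $u$ by a constant times a
fixed power of $\ln M$. By Eq.~(\ref{rem}) there is then an $M_0$,
independent of $t$, such that $|\partial_t^jR|\leq\omega_c^{\,j}$ for
$j=0,1,2$ and $M\geq M_0$.

In Eq.~(\ref{ueq}) the term $u/\omega_c$ of $G$ only increases the damping,
and the rest of $G$ is bounded by $2\sum_r|c_r|$. Integration gives
$|u|\leq a$ up to time $t$. By continuity $|u|$ can never reach
$a+\omega_c$, so these estimates hold at all times. Finally,
Eq.~(\ref{ueq}) and its first two derivatives, with $G$ taken from
Eq.~(\ref{G}), bound $\dot u$, $\ddot u$ and $u^{(3)}$ independently of $M$.
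We conclude that
\begin{equation}
R_2=O(M^{-2})\quad\mbox{uniformly in time.}
\label{R2}
\end{equation}

For the second step, let $w(t)$ be real, bounded and zero outside a finite
interval. Put $q(t)=w(t)\exp(i\int_{-\infty}^tw\,dt')$ and
$\hat q(\Omega)=\int q(t)e^{-i\Omega t}dt$. As in Eq.~(\ref{hsmooth}),
\begin{equation}
w(t)\left\{\sin\left[x_0\tau+\int_{t-\tau}^tw\,dt'\right]
-\sin x_0\tau\right\}
={\rm Re}\left[e^{ix_0\tau}\int_0^\tau d\sigma\,q(t)q^*(t-\sigma)\right].
\end{equation}
By the Parseval relation, the integral of this expression over $t$ is
\begin{equation}
\int\frac{d\Omega}{2\pi}|\hat q(\Omega)|^2\,
\frac{\sin(x_0+\Omega)\tau-\sin x_0\tau}{\Omega}.
\end{equation}
We set $\tau=r\tau_c$, multiply by $c_r$ and sum over $r$. Adding
$\int w^2dt/\omega_c=\int|\hat q|^2d\Omega/(2\pi\omega_c)$ we find
\begin{equation}
\int dt\,w\,G[w]=\int\frac{d\Omega}{2\pi}|\hat q(\Omega)|^2\,
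\frac{G[\Omega]}{\Omega}\geq0 .
\label{passive}
\end{equation}
Here $G[\Omega]$ is Eq.~(\ref{G}) evaluated for the constant function
$\Omega$. The inequality holds because, by Eq.~(\ref{poisson}),
$G[\Omega]=\sum_{n=-\infty}^\infty
[\varphi(x_0+\Omega-E_n)-\varphi(x_0-E_n)]$, which has the sign of $\Omega$.
Since $G$ is causal, we may cut $w$ off at any time, and so
$\int_0^twG[w]\,dt'\geq0$ whenever $w$ vanishes at negative times.
Equation (\ref{passive}) is the form taken, for an arbitrary waveform, by
the power absorbed in Tucker's theory \cite{tucker}. Its use below follows
the passivity argument of feedback theory \cite{zames}.

For the third step we introduce the linear circuit
\begin{equation}
\dot\nu_l+\Gamma\nu_l=\Gamma_e\left[\frac{v}{\omega_c}
-\kappa(\dot v+\Gamma_tv)\right],\qquad v=V-U\nu_l,
\label{circuit}
\end{equation}
with $\nu_l=0$ for $t\leq0$. Its current is $J_l=J_d+eD\Gamma_c\nu_l$. For
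any function $F$ we denote the running average over a cyclotron period and
the root mean square by
\begin{equation}
\bar F(t)=\frac1{\tau_c}\int_{t-\tau_c}^tF\,dt',\qquad
\|F\|_t=\left(\frac1t\int_0^tF^2dt'\right)^{1/2}.
\end{equation}
We also define
\begin{equation}
\lambda=1-\kappa U\Gamma_e\Gamma_t/\Gamma,\qquad
\lambda'=1-\kappa U\Gamma_e\geq\lambda ,
\end{equation}
and increase $M_0$ if necessary so that $\lambda\geq1/2$. Eliminating
$\nu_l$ from Eq.~(\ref{circuit}) gives
$\lambda'\dot v+(\lambda\Gamma+U\Gamma_e/\omega_c)v=\dot V+\Gamma V$. This
is a stable causal filter whose gain is at most $1/\lambda$ at every
frequency. It commutes with the running average, so that
$\|\bar v\|_t\leq\|\bar V\|_t/\lambda$.

Let $m=\nu-\nu_l$, so that $u=v-Um$. Subtracting Eq.~(\ref{circuit}) from
Eq.~(\ref{closed}) we get
\begin{equation}
\lambda'\dot m+\lambda\Gamma m=\Gamma_e\,(G[-Um]+Y+R_2),
\label{meq}
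\end{equation}
where $Y=G[v-Um]-G[-Um]-v/\omega_c$. Since the sine has slope at most one,
Eq.~(\ref{G}) gives
\begin{equation}
|Y(t)|\leq\sum_{r\geq1}|c_r|\left|\int_{t-r\tau_c}^tv\,dt'\right|
\leq\tau_c\sum_{r\geq1}|c_r|\sum_{j=0}^{r-1}|\bar v(t-j\tau_c)| .
\end{equation}
As $\bar v$ vanishes at negative times, a delay does not increase its norm.
Therefore $\|Y\|_t\leq L\|\bar v\|_t$, with
\begin{equation}
L=\sum_{r\geq1}r\tau_c|c_r|\leq\int_0^\infty\tau K(\tau)\,d\tau
\leq\min\left\{\frac{2}{\pi\Gamma_t},\frac{1}{4T}\right\},
\label{L}
\end{equation}
where we used that $\tau K(\tau)$ is decreasing.

We now multiply Eq.~(\ref{meq}) by $m$ and integrate from 0 to $t$. The
first term gives $\lambda'm(t)^2/2\geq0$. The term with $G[-Um]$ is not
positive, by Eq.~(\ref{passive}). The Schwarz inequality leaves
$\lambda\Gamma\|m\|_t\leq\Gamma_e(\|Y\|_t+\|R_2\|_t)$. Together with
Eq.~(\ref{R2}), this proves our main result.

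{\em Under assumptions (i) and (ii), for any $T\geq0$, $\gamma\geq0$ and
$U\geq0$, there are constants $C$ and $M_0$ such that for all $M\geq M_0$
and all $t>0$}
\begin{equation}
\|J-J_l\|_t\leq J_s\left[\frac{L}{\lambda^2}\,\|\bar V\|_t
+\frac{C}{M^2}\right],\qquad \lambda=1-O(1/M).
\label{main}
\end{equation}

The current through the emitter barrier, $J+eD\dot N$, obeys a bound of the
same form with other constants. Indeed
$\|G[w]\|_t\leq(L+1/\omega_c)\|w\|_t$, so that Eq.~(\ref{meq}) also bounds
$\|\dot m\|_t$.

\subsection{Arbitrary electron-photon coupling}

So far the light has modulated only the phase of the tunneling amplitude.
In general the transfer matrix element between the dressed states of the
emitter and of the well is a periodic function
$g(t)=\sum_kg_ke^{ik\omega t}$. Here $g_k$ is the amplitude for entering the
well with absorption of $k$ photons, taken at the energy where that process
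is resonant. We now let $g(t)$ and $\Gamma_c(t)>0$ be arbitrary smooth
periodic functions, independent of $M$, and we take $\omega=p\,\omega_c$
with $p$ a positive integer. The oscillating part of $\epsilon(t)$,
including the Hartree potential of a periodic state, is absorbed in the
phase of $g$. In this subsection $x_0$ is the mean value of $x(t)$. From now
on brackets denote time averages.

In Eq.~(\ref{langevin}) we replace $\sqrt{\Gamma_e}$ by $g^*(t)$, so that
$\Gamma_e(t)=|g|^2$ and $\Gamma(t)=\Gamma_e(t)+\Gamma_c(t)$. We define $K$
and $S$ with the width $\langle\Gamma\rangle+\gamma$. The steps which led to
Eq.~(\ref{rate}) now give
$\dot N+\Gamma(t)N=\Gamma_e(t)S(x_0)+\sum_{n=0}^{M-1}A(t,x_0-E_n)$, where
$A$ is given by Eq.~(\ref{Adef}) with
\begin{equation}
h(t,\tau)=K(\tau)\left[g(t)g^*(t-\tau)\,
e^{-\frac12\int_{t-\tau}^t(\Gamma-\langle\Gamma\rangle)dt'}
-|g(t)|^2\right].
\end{equation}
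By periodicity $h(t,r\tau_c)=0$ for every $r\geq1$. At $\tau=0$ we have
${\rm Im}\,h={\rm Im}(g^*\dot g)/\pi$ and
\begin{equation}
{\rm Re}\,h=\rho(t)\equiv-\frac{1}{2\pi}
\left[\dot\Gamma_e+(\Gamma-\langle\Gamma\rangle)\Gamma_e\right].
\end{equation}

Let $\chi(\tau)$ be real and smooth, with $\chi(0)=1$ and $\chi=0$ for
$\tau\geq\tau_c/2$. The function $h-\rho\chi$ is imaginary at $\tau=0$.
Hence Eq.~(\ref{poisson}) and the $y^{-2}$ bound apply to it, and under (ii)
it contributes ${\rm Im}(g^*\dot g)/\omega_c+O(1/M)$ to the sum over $n$.
The part $\rho\chi$ is summed as a geometric series and contributes
\begin{equation}
\rho\int_0^\infty d\tau\,\chi(\tau)\,
\frac{\cos(W-x_0)\tau-\cos x_0\tau}{2\sin(\omega_c\tau/2)} .
\end{equation}
The function $\chi/[2\sin(\omega_c\tau/2)]-1/(\omega_c\tau)$ has bounded
variation and vanishes at infinity, so its cosine transforms at $x_0$ and
$W-x_0$ are $O(1/M)$. What remains is a Frullani integral, and we obtain
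\begin{equation}
\dot N+\Gamma(t)N=\Gamma_e(t)S(x_0)+\frac{{\rm Im}(g^*\dot g)}{\omega_c}
+\frac{\rho(t)}{\omega_c}\ln\frac{x_0}{W-x_0}+O(1/M).
\label{markov}
\end{equation}
This is a rate equation without memory, and it contains none of the shifted
staircases $S(x_0+k\omega)$.

For the dc current the ends of the ladder can be kept exactly. With
$P_k=|g_k|^2/\langle\Gamma_e\rangle$, the averaged balance equation gives
\begin{equation}
\langle J\rangle=J_s\sum_kP_k\,S(x_0+k\omega).
\label{tg}
\end{equation}
This is exact for phase modulation, where the rates are constant. In general
it is the golden rule result, valid for $\langle\Gamma\rangle\ll\omega$,
with $J_s$ formed from the mean rates. Shifting the index in
Eq.~(\ref{stair}), we find that the second difference of the staircase
telescopes:
\begin{gather}
S(x+\omega_c)-2S(x)+S(x-\omega_c)=b(x)-b(x-W),\\
b(x)=\varphi(x+\omega_c/2)-\varphi(x-\omega_c/2)>0 .
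\end{gather}
On the other hand, any sequence $S_j$ satisfies
\begin{equation}
S_l=S_0+\frac l2(S_1-S_{-1})+\sum_jq_j(l)\,(S_{j+1}-2S_j+S_{j-1}),
\end{equation}
as one checks by induction on $|l|$. Here $q_0(l)=|l|/2$ and
$q_{\pm j}(l)=\max(\pm l-j,0)$ for $j\geq1$. We take
$S_j=S(x_0+j\omega_c)$ and $l=kp$, and average with the weights $P_k$. For
every $M\geq1$ and every $x_0$, Eq.~(\ref{tg}) becomes
\begin{equation}
\frac{\langle J\rangle}{J_s}=S(x_0)
+\frac{p\,k_1}{2}\,[S(x_0+\omega_c)-S(x_0-\omega_c)]
+{\cal B}(x_0)-{\cal B}(x_0-W),
\label{dc}
\end{equation}
where
\begin{equation}
k_1=\sum_kkP_k,\qquad
{\cal B}(x)=\sum_jQ_j\,b(x+j\omega_c),\qquad
Q_j=\sum_kP_k\,q_j(kp)\geq0 .
\end{equation}

\section{RESULTS}

We first take light which, after being switched on in any smooth way,
becomes $V=V_0\cos\omega t$. At long times
\begin{equation}
\|\bar V\|_t\rightarrow\frac{V_0}{\sqrt2}\,
\frac{|\sin(\pi\omega/\omega_c)|}{\pi\omega/\omega_c},
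\label{sinc}
\end{equation}
and the circuit current $J_l$ tends to the dark current plus a pure
sinusoid. Up to a correction $O(1/M)$ in its complex amplitude, this
sinusoid is
\begin{equation}
J_l-J_d=J_s\,{\rm Re}\,
\frac{\Gamma V_0\,e^{i\omega t}}{\omega_c(\Gamma+i\omega)+U\Gamma_e},
\end{equation}
which does not depend on the bias, the temperature or the scattering.

For $\omega=p\,\omega_c$ the limit (\ref{sinc}) is zero. No Fourier
component of $J-J_l$ can exceed its root mean square. Hence {\em the dc
photocurrent and all the generated harmonics together are of order
$J_s/M^2$}, while the linear ac current stays finite as $M$ grows. The same
bound applies to subharmonics, to self-oscillations and to any dependence on
the way the light was switched on. The amplitude $V_0$ may span many steps
of the staircase. The conclusion also holds for any superposition of
cyclotron harmonics, since it only requires $\bar V=0$. Near one of these
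frequencies, Eqs.~(\ref{L}) and (\ref{main}) show that the deviation from
the circuit remains small compared with $J_s$ as long as
$|\omega-p\,\omega_c|\,V_0/\omega\ll\max(\Gamma_t,T)$.

No other frequency has this property. Let the internal potential be
$u=\alpha\omega\cos\omega t$, and let ${\cal J}_k$ denote the Bessel
functions. Equation (\ref{G}) gives
\begin{equation}
\langle G[u]\rangle=\sum_{r\geq1}c_r\sin(r\tau_cx_0)
\left[{\cal J}_0\!\left(2\alpha\sin\frac{\pi r\omega}{\omega_c}\right)
-1\right].
\label{off}
\end{equation}
If $\omega/\omega_c$ is not an integer, the coefficient with $r=1$ differs
from zero for every $\alpha\neq0$. For given $\alpha$, Eq.~(\ref{off}) is
then a nonzero analytic periodic function of $x_0$, independent of $M$, with
finitely many zeros in each step. For $U=0$ it is the photocurrent in units
of $J_s$, up to $O(M^{-2})$. For $U>0$, a state with neither rectification
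nor harmonics would have $u$ of this form, and the average of
Eq.~(\ref{closed}) would require $\langle G[u]\rangle=O(M^{-2})$. For large
$M$ this fails away from those zeros.

Both terms in Eq.~(\ref{main}) are optimal. For the first one, take $U=0$, a
bias at the center of a riser, $x_0=E_n$, and a potential $V$ which becomes
a small constant. Then $Y$ tends to
$\sum_r|c_r|\sin r\tau_cV=LV+O(V^3)$, and Eq.~(\ref{meq}) shows that $L$
cannot be replaced by a smaller constant. For the second one, take $U=0$ and
$V=V_0\cos p\,\omega_ct$. Then $P_k={\cal J}_k^2(V_0/\omega)$, $k_1=0$ and
$\sum_jQ_j=\frac12p^2\sum_kk^2P_k=V_0^2/4\omega_c^2$. Equation
(\ref{tails}) with $u=\omega_c$ gives
$b(x)=\Gamma_t\omega_c/(2\pi x^2)+O(|x|^{-3})$. Since $Q_j$ decays faster
than exponentially, Eq.~(\ref{dc}) yields
\begin{equation}
\langle J\rangle-J_d=J_s\,\frac{\Gamma_tV_0^2}{8\pi\omega_c}
\left[\frac1{x_0^2}-\frac1{(W-x_0)^2}\right]+O(M^{-3}).
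\end{equation}
This is of order $M^{-2}$ for any fixed ratio $x_0/W\neq1/2$.

We have not evaluated $C$ and $M_0$, which grow with the intensity. For a
short ladder, such as the four levels at 8 T considered in Ref.~\cite{ip},
the appropriate result is Eq.~(\ref{dc}). For sharp levels
($\Gamma_t,T\rightarrow0$), $b(x)$ equals one for $|x|<\omega_c/2$ and zero
outside. On the plateau where $l$ levels conduct in the dark, with
$1\leq l\leq M-1$, we then have
\begin{equation}
\langle J\rangle/J_s=l+p\,k_1+Q_{-l}-Q_{M-l}.
\end{equation}
The offset $p\,k_1$ measures the imbalance between absorption and emission,
and it is as smooth in the bias as the amplitudes $g_k$. The term $Q_{-l}$
requires the emission of more than $l/p$ photons, and $Q_{M-l}$ the
absorption of more than $(M-l)/p$. For $p=1$ and one photon processes both
vanish, and the satellites survive only at the threshold and at the cut off.
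This is the compensation found in Ref.~\cite{ip}. With Bessel weights and
$p=1$, the first process which escapes it on the threshold side has the
weight $Q_{-l}\simeq(\alpha/2)^{2l+2}/[(l+1)!]^2$ for small $\alpha$. Each
further plateau thus postpones the signal by one order in the intensity.

For a general coupling the response need not be linear, because $g(t)$ may
itself depend nonlinearly on the field. The satellites nevertheless cancel.
Up to $O(1/M)$, the periodic solution of Eq.~(\ref{markov}) is a linear
combination of $S(x_0)$, a constant and $\ln[x_0/(W-x_0)]$, with time
dependent coefficients fixed by $g(t)$ and $\Gamma_c(t)$. The only steps in
any harmonic of the current are therefore those of the unshifted staircase.

We finally compare the coherent and sequential regimes. Scattering enters
only through $\Gamma_t$. It reduces each coefficient $|c_r|$, and with it
the modulation (\ref{off}), which agrees in direction with the weaker effect
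of light on the sequential current reported in Ref.~\cite{ip}. At
$\omega=p\,\omega_c$ the light induced currents of the two regimes coincide
up to $O(1/M)$. The light still acts on the individual levels. For
$\gamma=0$ and phase modulation, the mean occupation of level $n<M$ is
$(\Gamma_e/\Gamma)\sum_kP_k\,\varphi(x_0+k\omega-E_n)$. Electrons are thus
moved to levels which are empty in the dark, while the mean total charge is
unchanged up to $O(M^{-2})$.

\section{CONCLUSIONS}

We have obtained a bound with optimal constant and optimal order on the
nonlinear response of a double barrier in a magnetic field parallel to the
current. It holds to all orders in the light and includes the selfconsistent
dynamics of the stored charge. Apart from a correction of order $M^{-2}$,
the nonlinearity is controlled by the average of the applied ac voltage over
one cyclotron period. When this average vanishes the device responds as a
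linear circuit, although its dc characteristic is a staircase, and it
reaches this state however the light is switched on.

For arbitrary sideband amplitudes we have shown that the satellites cancel
in every harmonic of a periodic state, and we have given the dc current for
any number of Landau levels. In that more general case we have not proved
that the periodic state is stable against charge fluctuations.

The main bound assumes equally spaced Landau levels, energy independent
tunneling rates and a Hartree interaction. It does not cover the bistable
region near the cut off, where the band edge of the emitter matters. The
effects of nonparabolicity and of exchange and correlation, which spoil the
equal spacing of the levels, remain to be studied.

\end{document}
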